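\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\sc Equipopularity Classes in \\ Substitution Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Homberger and Pantone proved that the equipopularity classes of
length $k$ patterns in the separable permutations correspond to the
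partitions of $k-1$. We extend the study to all substitution closed classes.
We give a complete invariant for equipopularity, and show that every proper
substitution closed class containing $12$ and $21$ has at least
$e^{c\sqrt{k}}$ equipopularity classes in length $k$. If the class has
finitely many simple permutations, and at least one, then the number of
equipopularity classes grows exponentially, at a rate strictly below that of
the class itself.
\end{abstract}

\section{Introduction}

An \emph{occurrence} of a pattern $\sigma$ in a permutation $\pi$ is a set of
entries of $\pi$ having the same relative order as $\sigma$. We write
$\nu_\sigma(\pi)$ for the number of occurrences. A \emph{class} is a set
$\C$ of permutations closed under taking patterns, and it is \emph{proper}
if it omits some permutation. Its members of length $n$ form the set $\C_n$.
Permutations in this paper are nonempty, except where they are omitted
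summands.

An \emph{interval} of a permutation is a set of entries that is contiguous
in both position and value. The \emph{inflation}
$\theta[\sigma_1,\dots,\sigma_d]$ is obtained by replacing the $i$th entry of
$\theta$ with an interval, called a \emph{block}, whose pattern is
$\sigma_i$. In particular $\sigma\oplus\tau=12[\sigma,\tau]$ and
$\sigma\ominus\tau=21[\sigma,\tau]$. We write $I(d)$ and $\bar I(d)$ for the
increasing and decreasing permutations of length $d$. A permutation of length
at least four is \emph{simple} if its only proper intervals are single
entries. A class is \emph{substitution closed} if it contains every inflation
of one of its members by others. The smallest such class containing $12$ and
$21$ consists of the \emph{separable} permutations, those avoiding $2413$ and
$3142$. It contains no simple permutations.

The \emph{popularity generating function} of $\sigma\in\C$ is
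\[
P_\sigma(t)=\sum_{\pi\in\C}\nu_\sigma(\pi)\,t^{|\pi|}.
\]
It counts \emph{$\sigma$-marked} members of $\C$, that is, members in which
one occurrence of $\sigma$ has been marked. Two patterns are
\emph{equipopular} if these series agree, which forces them to have the same
length. Let $e_k(\C)$ be the number of equipopularity classes in $\C_k$.

Following work of B\'ona~\cite{bona}, the equipopularity classes of the
$132$-avoiding permutations were determined by Rudolph~\cite{rudolph} and by
Chua and Sankar~\cite{chua}. Albert, Homberger and Pantone~\cite{ahp} then
treated the separable permutations. There, two patterns are equipopular
exactly when their decomposition trees have the same \emph{signature}, the
multiset of the numbers $d-1$ as $d$ runs over the numbers of children of the
internal nodes. Hence $e_k$ is the partition number
$p(k-1)=e^{\Theta(\sqrt k)}$. They suggested that invariants giving upper
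bounds should exist for all substitution closed classes with finitely many
simple permutations, but doubted that their lower bound arguments would
extend. Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot~\cite{bassino}
later computed generating functions for marked trees in substitution closed
classes in order to find limiting pattern densities.

This paper gives both upper and lower bounds. In Section~\ref{sec:closed} we
obtain a complete invariant for equipopularity in every substitution closed
class. In Section~\ref{sec:equi} we show that, when the set of simple
permutations is finite and nonempty, $e_k(\C)$ is exponentially smaller than
$|\C_k|$. We also show that in the smallest of these classes equipopularity
encodes cospectrality of trees. Section~\ref{sec:nonequi} contains the main
work. We prove that $e_k(\C)\ge e^{c\sqrt k}$ for \emph{every} proper
substitution closed class containing $12$ and $21$, which by~\cite{ahp} is
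best possible up to the constant. We then prove that $e_k(\C)$ grows
exponentially whenever the set of simple permutations is finite and
nonempty. The results are collected in Theorem~\ref{thm:main}.

\section{Substitution Closed Classes}\label{sec:closed}

From now on $\C$ is a substitution closed class containing $12$ and $21$, and
$\Sigma$ is its set of simple permutations. Let $\D$ be the set of patterns
contained in members of $\Sigma$, and put
\[
y=\sum_{n\ge1}|\C_n|t^n,\qquad \Sigma(y)=\sum_{\alpha\in\Sigma}y^{|\alpha|}.
\]
Since $y=t+\cdots$, we may use $y$ in place of $t$ as our variable.

We use the substitution decomposition~\cite{aa}. A permutation of length at
least two is sum decomposable, skew decomposable, or an inflation of a simple
permutation, and these cases are exclusive. In the last case the simple
permutation and the blocks are unique, and each proper interval lies within a
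block.

\begin{definition}
Let $\eps=2(1+y)^{-2}-1-\Sigma'(y)$. For a permutation $\theta$ of length
$d\ge2$, let
\[
a_\theta=\sum_{\alpha\in\Sigma}\nu_\theta(\alpha)\,y^{|\alpha|-d}+
\begin{cases}(-1)^d(1+y)^{-d-1}&\text{if $\theta$ is monotone,}\\
0&\text{otherwise,}\end{cases}
\qquad b_\theta=\eps^{d-2}a_\theta .
\]
Define $Q_\sigma\in\mathbb Z[[y]]$ by $Q_1=1$ and, for $|\sigma|\ge2$,
\begin{equation}\label{eq:Q}
Q_\sigma=\sum_{\sigma=\theta[\sigma_1,\dots,\sigma_d],\ d\ge2}
b_\theta\,Q_{\sigma_1}\cdots Q_{\sigma_d}.
\end{equation}
\end{definition}

Iterating \eqref{eq:Q} expresses $Q_\sigma$ as a sum over the
\emph{substitution trees} of $\sigma$, which record all ways of building
$\sigma$ by repeated inflation. The weight of a tree is the product of the
$b_\theta$ over the labels $\theta$ of its internal nodes. Note that
$b_\theta=0$ unless $\theta$ is monotone or lies in $\D$.

Marking leaves in this way, and the series counting occurrences in simple
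permutations, both come from~\cite{bassino}. The following is a signed form
of that computation, suited to exact comparisons.

\begin{theorem}\label{thm:invariant}
If $\sigma\in\C_k$ then $P_\sigma=t^k\eps^{1-2k}Q_\sigma$. Consequently two
members of $\C_k$ are equipopular if and only if they have the same series
$Q$.
\end{theorem}

\begin{proof}
Put $w(\alpha)=1$ for $\alpha\in\Sigma$, put $w(\alpha)=(-1)^d$ for $\alpha$
monotone of length $d\ge2$, and put $w(\alpha)=0$ otherwise. A permutation
with $r\ge2$ sum components is an inflation of $I(d)$ in $\binom{r-1}{d-1}$
ways, and $\sum_{d\ge2}(-1)^d\binom{r-1}{d-1}=1$. The same holds for skew
components. So for every $\pi\in\C$ of length at least two,
\begin{equation}\label{eq:signed}
\sum_{\pi=\alpha[\pi_1,\pi_2,\dots]}w(\alpha)=1.
\end{equation}
Summing this over $\pi$ gives
\begin{equation}\label{eq:y}
t=y-\frac{2y^2}{1+y}-\Sigma(y).
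\end{equation}

Now sum \eqref{eq:signed} over $\sigma$-marked permutations. The blocks that
contain marks form an occurrence in $\alpha$ of some pattern $\theta$. The
marks within them form patterns $\sigma_i$ with
$\sigma=\theta[\sigma_1,\dots,\sigma_d]$, and each remaining block contributes
a factor $y$. The sum
$\sum_\alpha w(\alpha)\nu_\theta(\alpha)y^{|\alpha|-|\theta|}$ equals
$a_\theta$ when $|\theta|\ge2$, and equals $1-\eps$ when $\theta=1$. Hence
$\eps P_1=t$, and for $|\sigma|\ge2$,
\[
\eps P_\sigma=\sum_{\sigma=\theta[\sigma_1,\dots,\sigma_d],\ d\ge2}
a_\theta\,P_{\sigma_1}\cdots P_{\sigma_d}.
\]
The result follows by induction on $k$.
\end{proof}

In particular each $Q_\sigma$ has constant term $1$. When $\Sigma$ is empty
only monotone labels contribute, so a pattern with signature $\lambda$ has
$Q_\sigma=\prod_iQ_{I(\lambda_i+1)}$. This is the product formula
of~\cite{ahp}. When $\Sigma$ is finite and nonempty the invariant is still a
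finite object.

\begin{corollary}\label{cor:finite}
Suppose that the longest member of $\Sigma$ has length $L$, and let
$\sigma\in\C_k$. Then $(1+y)^{3(k-1)}Q_\sigma$ is an integer polynomial of
degree at most $(L+1)(k-1)$. Two members of $\C_k$ are equipopular as soon as
they occur equally often in $\C_n$ for all $n\le k+(L+1)(k-1)$.
\end{corollary}

\begin{proof}
Both $(1+y)^2\eps$ and $(1+y)^{d+1}a_\theta$, where $d=|\theta|$, are
polynomials of degree at most $L+1$. So $(1+y)^{3(d-1)}b_\theta$ is a
polynomial of degree at most $(L+1)(d-1)$. The numbers $d-1$ sum to $k-1$
over any substitution tree, which proves the first claim. The second follows
from Theorem~\ref{thm:invariant}.
\end{proof}

\section{Equipopular Patterns}\label{sec:equi}

In this section $\Sigma$ is finite and nonempty, and $\alpha$ is a member of
$\Sigma$ of the greatest length $L$.

\subsection{Exchanging Intervals}

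Equipopular separable patterns are produced in~\cite{ahp} by exchanging
subtrees. A restricted form of this operation remains available.

\begin{lemma}\label{lem:cut}
Suppose that $\sigma\in\C$ has an interval $J$ with pattern
$\alpha[\beta_1,\dots,\beta_L]$, and let $\sigma/J$ be obtained by
contracting $J$ to one entry. Then
$Q_\sigma=Q_{\sigma/J}\,b_\alpha\,Q_{\beta_1}\cdots Q_{\beta_L}$.
\end{lemma}

\begin{proof}
The pattern of $J$ is neither sum nor skew decomposable, so any interval that
meets $J$ either contains it or lies inside it. In a substitution tree of
nonzero weight, consider the lowest node whose interval contains $J$. Some of
its children partition $J$ into proper intervals, each lying within one of
the $\beta_i$. The label of the node therefore contains $\alpha$. This label
lies in $\D$, so it equals $\alpha$, and the children are exactly
$\beta_1,\dots,\beta_L$. The sum over trees now factors as stated.
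\end{proof}

Applying the lemma to $\alpha[\sigma,I(j),1,\dots,1]$ with $j\ge1$ shows that
\begin{equation}\label{eq:pad}
e_k(\C)\ge e_{k'}(\C)\qquad\text{whenever } k\ge k'+L-1.
\end{equation}
It also yields an analogue of the Wilf collapse studied in~\cite{ajo}.

\begin{theorem}\label{thm:upper}
There is a $\delta<1$ such that $e_k(\C)\le\delta^k|\C_k|$ for all large $k$.
\end{theorem}

\begin{proof}
Let $\beta=\alpha[12,1,\dots,1]$ and $\beta'=\alpha[1,12,1,\dots,1]$. In any
permutation, the intervals whose pattern is $\beta$ or $\beta'$ are pairwise
disjoint. By Lemma~\ref{lem:cut}, changing one from $\beta$ to $\beta'$ does
not alter $Q$. Hence every equipopularity class has a member with no interval
of pattern $\beta$.

Let $y^*(t)$ count the members of $\C$ with no such interval. In an inflation
of a simple or monotone permutation, an interval of pattern $\beta$ is either
the whole permutation or lies in a block. So \eqref{eq:signed} gives
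$t-t^{L+1}=y^*-2y^{*2}/(1+y^*)-\Sigma(y^*)$, and comparison with
\eqref{eq:y} shows that $y^*(t)=y(t-t^{L+1})$.

Let $t_0\in(0,1)$ be the radius of convergence of $y$. Since
$0\le t-t^{L+1}<t_0$ on $[0,t_0]$, the series $y^*$ continues analytically
along this segment. By Pringsheim's theorem its radius of convergence exceeds
$t_0$. Finally $|\C_k|^{1/k}\to1/t_0$ by Fekete's lemma, because $\C$ is
closed under $\oplus$.
\end{proof}

\subsection{Cospectral Trees}

The next result indicates why no classification as simple as the signature
should be expected once $\Sigma$ is nonempty. Call a separable permutation
\emph{binary} if it has a substitution tree whose labels alternate between
$12$ and $21$ along each branch. Let $H_\sigma$ be the unrooted tree formed
by the internal nodes. Every tree of maximum degree at most three arises in
this way, while all binary patterns of a given length share one signature.

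\begin{proposition}\label{prop:spectrum}
Let $\Sigma$ be a nonempty subset of $\{2413,3142\}$. Two binary patterns
$\sigma$ and $\tau$ are equipopular in $\C$ if and only if the adjacency
matrices of $H_\sigma$ and $H_\tau$ have the same spectrum.
\end{proposition}

\begin{proof}
Here $b_{12}=b_{21}=(1+y)^{-3}+3|\Sigma|y^2$, and the four nonmonotone
patterns of length three all have $b_\theta=|\Sigma|\eps y$. Longer
nonmonotone separable patterns have $b_\theta=0$. The substitution trees of
$\sigma$ are obtained by contracting edges of $H_\sigma$, and each merged
node has a nonmonotone separable label. So only the contractions of matchings
contribute. If $|\sigma|=k$ and $H_\sigma$ has $m_j$ matchings with $j$
edges, then
\[
Q_\sigma=b_{12}^{\,k-1}\sum_j m_j\,\bigl(b_{132}/b_{12}^2\bigr)^j .
\]
As $b_{132}/b_{12}^2$ is not constant, $Q_\sigma$ determines the $m_j$ and
conversely. The characteristic polynomial of the tree $H_\sigma$ is
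$\sum_j(-1)^jm_jx^{k-1-2j}$ (see~\cite{godsil}).
\end{proof}

\section{Non-Equipopular Patterns}\label{sec:nonequi}

We prove two lower bounds, both by varying the lengths of long monotone runs
inside a pattern. The first applies to all proper classes and uses runs that
are placed side by side. The second applies when $\Sigma$ is finite and uses
nested runs. Its proof occupies the last three subsections.

\subsection{Arbitrary Proper Classes}

We need the theorem of Marcus and Tardos~\cite{mt}, which states that
$|\C_n|$ is bounded by an exponential function of $n$ for every proper class.

\begin{theorem}\label{thm:sqrt}
If $\C$ is proper, then there is a $c>0$ such that $e_k(\C)\ge e^{c\sqrt k}$
for all large $k$.
\end{theorem}

\begin{proof}
\emph{The patterns.} Let $\beta$ be a shortest permutation outside $\C$. Form
$\beta^R\in\C$ by deleting the last entry of $\beta$ and distinguishing an
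entry that was adjacent to it in value. Form $\beta^L$ in the same way from
the first entry. Inflate the distinguished entry of $\beta^R$ by $\beta^L$,
and then the distinguished entry of $\beta^L$ by $I(m+1)$. Call the result
$\gamma(m)$. We call the copy of $I(m+1)$ its \emph{run}, and the $m$ pairs
of consecutive entries of the run its \emph{gaps}.

Given an occurrence of $\gamma(m)$ in a member of $\C$, no entry to the left
or right of the whole occurrence can have its value inside a gap. Indeed,
such an entry, one end of that gap, and the undistinguished entries of
$\beta^L$ or $\beta^R$ respectively would form a copy of $\beta$.

For $\mathbf m=(m_1,\dots,m_N)$ let
$\sigma(\mathbf m)=\gamma(m_1)\oplus\dots\oplus\gamma(m_N)$. Let
$c_j(\mathbf m)$ be the number of $\sigma(\mathbf m)$-marked members of $\C$
with exactly $j$ unmarked entries.

\emph{Leading terms.} Say that a gap is \emph{cut} if an unmarked entry lies
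inside it in position or in value. The two ends of an uncut gap form an
interval, and contracting it does not affect membership in $\C$. Therefore
\[
c_j(\mathbf m)=\sum_{\mathbf g}n_j(\mathbf g)\prod_i\binom{m_i}{g_i},
\]
where $n_j(\mathbf g)$ counts the $\sigma(\mathbf g)$-marked members of $\C$
with $j$ unmarked entries and every gap cut. An entry cuts at most two gaps,
so $c_j$ is a polynomial of degree at most $2j$.

If $\sum g_i=2j$, then each unmarked entry cuts one gap by position and
another by value. By the property of $\gamma$ above, these gaps belong to the
same run. Thus each run, together with the entries that cut it, is an
interval. Let $d_j$ count the $I(2j+1)$-marked members of $\C_{3j+1}$ with
every gap cut, and put $F(x)=\sum_j d_jx^j/(2j)!$. We have shown that the
part of $c_j$ of degree $2j$ is $[x^j]\prod_iF(m_i^2x)$. Write
\[
\log F(x)=\sum_{j\ge1}\kappa_jx^j,\qquad
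\log\sum_{j\ge0}c_j(\mathbf m)x^j=\sum_{j\ge1}\lambda_j(\mathbf m)x^j .
\]
Then $\lambda_j$ is a polynomial of degree at most $2j$, and its part of
degree $2j$ is $\kappa_jp_{2j}$, where $p_r=\sum_im_i^r$.

\emph{Many $\kappa_j$ are nonzero.} We have $d_0=1$, and $d_1\ge1$ because
$1324\in\C$. Also $d_j\le2^{3j+1}|\C_{3j+1}|\le K^j$ for some $K$ and all
$j\ge1$, by the Marcus--Tardos theorem. So $F$ is a nonconstant entire
function of order at most $1/2$. By Hadamard's theorem
$F(x)=\prod_\zeta(1-x/\zeta)$ with at least one factor, and hence
$-j\kappa_j=\sum_\zeta\zeta^{-j}$.

Suppose that $F$ has $q$ distinct zeros of the least modulus $R$. Then
$-jR^j\kappa_j=\sum_{i\le q}n_i\omega_i^j+o(1)$, where the $n_i$ are positive
integers and the $\omega_i$ are distinct and of modulus one. The Vandermonde
matrix of the $\omega_i$ is invertible, so any $q$ consecutive large indices
include one with $\kappa_j\ne0$. Thus $J_n=\{j\le n:\kappa_j\neq0\}$ has size
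at least $n/q-O(1)$.

\emph{Counting.} Take $n=\lfloor\sqrt k/2\rfloor$ and $N=2n$. The pattern
$\sigma(\mathbf m)$ has length $k$ exactly when $\sum m_i=M$, where
$M=k-N|\gamma(0)|$. For large $k$ we have $M\ge n(n+1)$, so the products
$\prod_{j\in A}\lambda_j$ with $A\subseteq J_n$ have degree at most $M$.

Restrict these products to the hyperplane $\sum m_i=M$. Their leading parts
are nonzero multiples of the restrictions of $\prod_{j\in A}p_{2j}$ to
$p_1=0$. These are linearly independent, because $p_1,\dots,p_N$ freely
generate the symmetric polynomials. A polynomial of degree at most $M$ on the
hyperplane is determined by its values at the nonnegative integer points, as
one sees by expanding it in products of binomial coefficients. So we have
$2^{|J_n|}$ linearly independent functions of $\mathbf m$, each depending
only on the equipopularity class of $\sigma(\mathbf m)$. Hence
$e_k(\C)\ge2^{|J_n|}$.
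\end{proof}

\subsection{Transfer Matrices}

For the rest of this section $\Sigma$ is finite and nonempty. Then $\D$ is
finite. It contains $2413$ or $3142$, and so it contains every nonmonotone
pattern of length three. Let $\ell\ge2$ be the length of its longest
increasing member.

The function $\eps(y)$ has negative derivative on $[0,\infty)$ and decreases
from $1$ to $-\infty$, so it has a simple positive zero $y_0$. Expanding at
$y_0$ embeds the rational functions of $y$ in the field $\K=\R((\eps))$. Let
$\Oo=\R[[\eps]]$. Then $b_{12}$ and $b_{21}$ have positive constant terms,
while $b_\theta\in\eps\Oo$ for $|\theta|\ge3$.

\begin{definition}
The \emph{state} of $\sigma\in\C$ is the vector $v(\sigma)\in\Oo^{\D}$ with
coordinates
\[
v_\theta(\sigma)=\sum_{\sigma=\theta[\sigma_1,\dots,\sigma_d]}
Q_{\sigma_1}\cdots Q_{\sigma_d}.
\]
In particular $v_1(\sigma)=Q_\sigma$.
\end{definition}

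For a function $g$ write $g[X,X']=(g(X)-g(X'))/(X-X')$, and let
$h_d(X,X')=\sum_{i+j=d}X^iX'^j$. By \eqref{eq:Q}, the series
$Y(u)=\sum_{m\ge1}Q_{I(m)}u^m$ satisfies $U(Y)=u$, where
\begin{equation}\label{eq:U}
U(X)=X-\sum_{d\ge2}b_{I(d)}X^d
=X-\frac{X^2}{(1+y)^2(1+y+\eps X)}
-\sum_{d=2}^{\ell}\eps^{d-2}X^d\sum_{\alpha\in\Sigma}\nu_{I(d)}(\alpha)y^{|\alpha|-d}.
\end{equation}
We write $Y'$ for $Y(u')$. For $v\in\K^{\D}$ let
\[
f_v(X,X')=v_1+\sum_{\theta}\sum_{i+j\ge1}
b_{I(i)\oplus\theta\oplus I(j)}\,v_\theta\,X^iX'^j,
\]
where $\theta$ ranges over the sum indecomposable members of $\D$ other than
$1$. The pattern $I(i)\oplus\theta\oplus I(j)$ is not monotone and contains
$I(i+j+1)$. So $f_v$ is a polynomial of total degree less than $\ell$.

For $m,m'\ge1$ define a matrix $T^\oplus_{m,m'}$ over $\Oo$ by letting
$(T^\oplus_{m,m'}v)_\eta$ be the coefficient of $u^mu'^{m'}$ in
\begin{equation}\label{eq:T}
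\begin{cases}
h_{d-1}(Y,Y')\,f_v(Y,Y')/U[Y,Y']&\text{if }\eta=I(d),\ d\ge1,\\
Y^iY'^j\,v_\theta&\text{if }\eta=I(i)\oplus\theta\oplus I(j)
\text{ with $\theta\ne1$ sum indecomposable},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:transfer}
If $\sigma\in\C$ is sum indecomposable, then
$v(I(m)\oplus\sigma\oplus I(m'))=T^\oplus_{m,m'}\,v(\sigma)$.
\end{lemma}

\begin{proof}
Let $G=\sum_{m,m'\ge0}Q_{I(m)\oplus\sigma\oplus I(m')}u^mu'^{m'}$. Consider a
way of writing $I(m)\oplus\sigma\oplus I(m')$ as an inflation of $\eta$. If
$\sigma$ lies in one block, then $\eta=I(d)$ for some $d$, and these
inflations have generating function $h_{d-1}(Y,Y')G$. Otherwise $\sigma$ is a
union of blocks, since it is sum indecomposable. Then
$\eta=I(i)\oplus\theta\oplus I(j)$ with $\theta\neq1$ sum indecomposable, and
the generating function is $Y^iY'^jv_\theta(\sigma)$. Now \eqref{eq:Q} gives
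\[
G=f_{v(\sigma)}(Y,Y')+G\sum_{d\ge2}b_{I(d)}h_{d-1}(Y,Y'),
\]
that is, $G=f_{v(\sigma)}(Y,Y')/U[Y,Y']$.
\end{proof}

Applying this to the class of complements gives matrices $T^\ominus_{m,m'}$
with $v(\bar I(m)\ominus\sigma\ominus\bar I(m'))=T^\ominus_{m,m'}v(\sigma)$
for skew indecomposable $\sigma$.

Modulo $\eps$ we have $f_v\equiv v_1$, and $U\equiv X-bX^2$ with $b>0$. So
each matrix $T$ of either kind has the following property.
\begin{itemize}
\item[$(*)$] Modulo $\eps$, the coordinate $(Tv)_1$ is a nonzero multiple of
$v_1$, and for $\eta\ne1$ the coordinate $(Tv)_\eta$ depends only on those
$v_\theta$ with $|\theta|<|\eta|$.
\end{itemize}

Finally, define linear functionals
\[
\mu^\oplus(v)=\sum_\theta(b_{1\oplus\theta}+b_{\theta\oplus1})v_\theta,\qquad
\mu^\ominus(v)=\sum_\theta(b_{1\ominus\theta}+b_{\theta\ominus1})v_\theta,
\]
where $\theta\ne1$ ranges over the sum indecomposable and the skew
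indecomposable members of $\D$ respectively. For sum indecomposable $\sigma$,
equation \eqref{eq:Q} gives
\begin{equation}\label{eq:probe}
\mu^\oplus(v(\sigma))=Q_{1\oplus\sigma}+Q_{\sigma\oplus1}-2b_{12}Q_\sigma .
\end{equation}
Call a pair $v,w\in\K^\D$ \emph{$\oplus$-separated} if
$v_1\mu^\oplus(w)\ne w_1\mu^\oplus(v)$, and define
\emph{$\ominus$-separated} in the same way.

\subsection{Preserving Separation}

A long product of transfer matrices might conceivably have rank one, in which
case the inner part of a pattern would contribute only a scalar factor. We
show that this can be avoided. Recall that a set of matrices is
\emph{irreducible} (in the Zariski topology) if, whenever a product of two
polynomials in the entries vanishes on it, one of the factors does.

\begin{proposition}\label{prop:separate}
There is an irreducible set $\T^\oplus$, consisting of multiples of matrices
$T^\oplus_{m,m'}$ by units of $\Oo$, with the following properties.
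\begin{itemize}
\item[(i)] If $v,w$ is $\oplus$-separated, then $Tv,Tw$ is
$\ominus$-separated for some $T\in\T^\oplus$.
\item[(ii)] If $v_1\ne0$, then $Tv,T'v$ is $\ominus$-separated for some
$T,T'\in\T^\oplus$.
\end{itemize}
By symmetry there is also a set $\T^\ominus$ with these properties and the
signs exchanged.
\end{proposition}

The plan is to split $T^\oplus_{m,m'}$ into a part that depends only on
$m+m'$ and a part that is algebraically independent of it. We can then
discard the second part and compute with the first.

We begin with a change of variable. The series $U$ lies in $\R[X][[\eps]]$,
and by Hensel's lemma its derivative has a root $X_0\in\Oo$. The value
$\rho=U(X_0)$ is a unit. The series $1-U/\rho$ is $(X-X_0)^2$ times a series
congruent to $4b^2$, so it has a square root congruent to $1-2bX$. Inverting
this square root gives $\psi\in\R[s][[\eps]]$ with
\[
U(\psi(s))=\rho(1-s^2),\qquad\psi(1)=0,\qquad
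\psi\equiv\frac{1-s}{2b}\pmod\eps .
\]
Put $x=u/\rho$ and $s=\sqrt{1-x}$, and define $x'$ and $s'$ likewise. Then
\begin{equation}\label{eq:local}
Y=\psi(s),\qquad \frac1{U[Y,Y']}=\frac{\omega(s,s')}{s+s'},
\end{equation}
where $\omega=-\psi[s,s']/\rho$ is a symmetric unit of $\R[s,s'][[\eps]]$.

\begin{lemma}\label{lem:curve}
If $g\in\K[X,X']$ is nonzero and has total degree less than $\ell$, then
$g(\psi(s),\psi(-s))$ is a nonzero element of $\K[[s]]$.
\end{lemma}

\begin{proof}
Let $Z=1+y+\eps X$ and $Z'=1+y+\eps X'$. By \eqref{eq:U} we have
$U=p(X)+c/Z$, where $p$ is a polynomial of degree exactly $\ell$ and
$c\in\K$ is nonzero. The pair $(\psi(s),\psi(-s))$ is a zero of
\[
ZZ'\,U[X,X']=ZZ'\,p[X,X']-c\eps .
\]
As a polynomial in $X'$ over $\K[X]$ this has degree $\ell$. Every
coefficient except the constant one is divisible by $Z$, and the leading one
is not divisible by $Z^2$. By Eisenstein's criterion, applied to the reversed
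polynomial, it is irreducible over $\K(X)$. Since $\psi(s)$ is transcendental
over $\K$, it follows that $\psi(-s)$ has degree $\ell$ over $\K(\psi(s))$.
\end{proof}

Let $n=m+m'$, $\beta_m=4^{-m}\binom{2m}m$ and
$\xi=\beta_m\beta_{m'}/\beta_n$. Define a linear map $\Lambda$ from $\R[s]$
to the rational functions of $n$ by
\[
\Lambda(s^{2a})=\prod_{i=1}^a\frac{2i+1}{2i-1-2n},\qquad\Lambda(s^{2a+1})=0 .
\]

\begin{lemma}\label{lem:coeff}
For each $\phi\in\R[s,s']$ there is a rational function $r_\phi$ such that,
for all large $m$ and $m'$,
\[
\frac{2n+2}{\beta_n}\,[x^mx'^{m'}]\frac{\phi(s,s')}{s+s'}
=\Lambda\bigl(\phi(s,-s)\bigr)+\xi\,r_\phi(m,m').
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi(s,-s)+(s+s')\chi(s,s')$. For large $m$ and $m'$, the
coefficient of $x^mx'^{m'}$ in a monomial of $\chi$ is zero or a rational
function times $\beta_m\beta_{m'}$. It remains to treat $\phi=s^j$.

Since $1/(s+s')=(s-s')/(x'-x)$, its coefficient is
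$-[x^{n+1}]s=\beta_n/(2n+2)$. Multiplying by $s^{2a}=(1-x)^a$ changes this to
$-[x^{n+1}]s^{2a+1}$ when $m\ge a$, and the ratio of the two coefficients is
$\Lambda(s^{2a})$.

For odd powers let $c(m,m')=[x^mx'^{m'}]\,s/(s+s')$. Then
$c(m,m')=-c(m',m)$ for $n\ge1$. From $(x'-x)\,s/(s+s')=1-x-ss'$ we get
\[
c(m,m'-1)-c(m-1,m')=-\frac{\beta_m\beta_{m'}}{(2m-1)(2m'-1)}
\qquad(m,m'\ge1).
\]
These two conditions determine $c$ for $n\ge1$, and substitution shows that
they are satisfied by
\[
c(m,m')=\frac{m'-m}{2n(n+1)}\,\beta_m\beta_{m'} .
\]
Multiplying the series by $(1-x)^a$ again gives a rational function times
$\beta_m\beta_{m'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separate}]
\emph{Choosing the set.} Let $\hat T_{m,m'}$ be $T^\oplus_{m,m'}$ multiplied
by the unit $\rho^n(2n+2)/\beta_n$. By \eqref{eq:T} and \eqref{eq:local},
each entry of $T^\oplus_{m,m'}$ is a coefficient of a series $\phi/(s+s')$
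with $\phi\in\R[s,s'][[\eps]]$. Apply Lemma~\ref{lem:coeff} to each power of
$\eps$, and regard $m$, $m'$ and $\xi$ as indeterminates. This gives a matrix
$\mathbf T$ over the domain $\R(m,m')[\xi][[\eps]]$. Modulo any fixed power
of $\eps$, it specializes to $\hat T_{m,m'}$ for all large $m$ and $m'$.

We claim that a polynomial over $\K$ that vanishes at every $\hat T_{m,m'}$
also vanishes at $\mathbf T$. If not, then by taking the coefficient of a
power of $\eps$, clearing denominators and dividing by a power of $\xi$, we
obtain a relation $\sum_iq_i(m,m')\xi^i=0$. It holds for all large $m$ and
$m'$, the $q_i$ are polynomials, and $q_0\ne0$. For fixed $m'$,
\[
\xi=\beta_{m'}\prod_{j=1}^{m'}\frac{2m+2j}{2m+2j-1}
\]
is a rational function of $m$ with $m'$ distinct zeros, and $q_0(m,m')$ must
vanish at all of them. So $q_0(\,\cdot\,,m')=0$ for every large $m'$, a
contradiction.

The set of all $\hat T_{m,m'}$ is a finite union of irreducible subsets. One
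of these, which we call $\T^\oplus$, has the property that every polynomial
vanishing on it vanishes at $\mathbf T$. Otherwise, a product of one
counterexample for each subset would contradict the claim. Let $E$ be the
result of setting $\xi=0$ in $\mathbf T$. Then \emph{a polynomial that is
nonzero at $E$ is nonzero at some member of $\T^\oplus$.}

\emph{Computing with $E$.} In the second case of \eqref{eq:T}, $\phi$ is
divisible by $s+s'$. So the only coordinates of $Ev$ that can be nonzero are
\[
(Ev)_{I(d)}=\Lambda(\omega\,h_{d-1}f_v),
\]
where $\omega$ is evaluated at $(s,-s)$, and $h_{d-1}$ and $f_v$ at
$(\psi(s),\psi(-s))$. The first two factors are even in $s$. Let
$g_v\in\K[[z]]$, with $z=s^2$, be the even part of $\omega f_v$. It is
$\omega$ times the value of the symmetrized polynomial
$\frac12(f_v(X,X')+f_v(X',X))$. Then
\[
(Ev)_1=\Lambda(g_v),\qquad\mu^\ominus(Ev)=\Lambda(\Gamma g_v),\qquad
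\text{where }\Gamma=\sum_{d=2}^\ell(b_{1\ominus I(d)}+b_{I(d)\ominus1})\,h_{d-1}.
\]
As a polynomial, $\Gamma$ has degree less than $\ell$, and it is not constant
because $b_{312}+b_{231}\ne0$. By Lemma~\ref{lem:curve} it is not constant as
a series in $z$ either.

Expanding in powers of $1/n$, we regard $\Lambda$ as a map
$\K[[z]]\to\K[[1/n]]$. It satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(z^a)=(-1)^a(3/2)_a\,n^{-a}+O(n^{-a-1}),
\end{equation}
where $(x)_a=x(x+1)\cdots(x+a-1)$. In particular it is injective.

\emph{Proof of (i).} The symmetrization of $f_v$ has constant term $v_1$, and
its coefficient of $X$ is $\mu^\oplus(v)/2$. So if $v,w$ is
$\oplus$-separated, then $g_v$ and $g_w$ are linearly independent by
Lemma~\ref{lem:curve}. We must show that
\[
\Lambda(g_v)\Lambda(\Gamma g_w)-\Lambda(g_w)\Lambda(\Gamma g_v)\ne0 .
\]
We may change the basis of the span of $g_v$ and $g_w$, and subtract a
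constant from $\Gamma$. Thus we may assume that $g_v$, $g_w$ and $\Gamma$
have orders $a$, $a'$ and $c$ in $z$, with $a<a'$ and $c\ge1$. By
\eqref{eq:Lambda}, the coefficient of $n^{-a-a'-c}$ is a nonzero multiple of
\[
(3/2)_a(3/2)_{a'+c}-(3/2)_{a'}(3/2)_{a+c}
=(3/2)_a(3/2)_{a'}\bigl((3/2+a')_c-(3/2+a)_c\bigr)>0 .
\]

\emph{Proof of (ii).} If $v_1\ne0$ then $g_v\ne0$, so $(Ev)_1\ne0$. Choose
$T\in\T^\oplus$ with $(Tv)_1\ne0$, and let $c=\mu^\ominus(Tv)/(Tv)_1$. Since
$\mu^\ominus(Ev)-c(Ev)_1=\Lambda((\Gamma-c)g_v)\ne0$, some $T'\in\T^\oplus$
has $\mu^\ominus(T'v)\ne c(T'v)_1$.
\end{proof}

\subsection{Counting the States}

We now build two matrices to which the classical ping-pong argument applies.

\begin{theorem}\label{thm:exp}
If $\Sigma$ is finite and nonempty, then there is a $\gamma>1$ such that
$e_k(\C)\ge\gamma^k$ for all large $k$.
\end{theorem}

\begin{proof}
Let $\W_j$ be the set of products of $j$ matrices from
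$\T^\ominus\T^\oplus$, and call its members \emph{words} of length $j$. Up to
a unit, a word carries the state of each sum indecomposable permutation to
the state of another, longer by an amount that depends only on the word.
Cartesian products and polynomial images of irreducible sets are irreducible.
So each $\W_j$ is irreducible, and any two of its nonempty Zariski open
subsets meet. By Proposition~\ref{prop:separate}:
\begin{itemize}
\item[(a)] each $\oplus$-separated pair is sent to a $\oplus$-separated pair
by some word of any given length;
\item[(b)] if $v_1\ne0$, then $Bv,B'v$ is $\oplus$-separated for some
$B,B'\in\W_1$.
\end{itemize}

Let $\mathcal N$ be the space of all $v$ with $(Bv)_1=\mu^\oplus(Bv)=0$ for
every word $B$, including the empty word. Words act on
$V=\K^\D/\mathcal N$, and a $\oplus$-separated pair is linearly independent
in $V$. Ranks and images below refer to this action.

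\emph{A first automorphism.} The largest rank of a word of length $j$ is
nonincreasing in $j$. So it takes a constant value $r$ for all $j\ge j_0$,
for some $j_0\ge1$. By irreducibility there are $A\in\W_{j_0}$ and
$B\in\W_{j_0+1}$ such that $AB$ and $BA$ both have rank $r$. Then $A$ and $B$
have rank $r$, and each is injective on the image of the other. Hence $C=AB$
restricts to an automorphism of the image $W$ of $A$.

Let $\Omega$ be the set of $v\in\Oo^\D$ for which $v_1$ is a unit. By $(*)$,
every word maps $\Omega$ into itself. Also by $(*)$, the reduction of $C$
modulo $\eps$ has one simple nonzero eigenvalue and is nilpotent on the
hyperplane $v_1=0$. Hensel's lemma gives a $C$-invariant decomposition
$\Oo^\D=\Oo p\oplus H$. Here $p$ is an eigenvector with $p_1=1$ and unit
eigenvalue, while $H$ reduces to that hyperplane. It follows that
\begin{equation}\label{eq:contract}
C^Mv/(C^Mv)_1\to p\quad\text{as }M\to\infty,
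\end{equation}
in the $\eps$-adic topology and uniformly for $v\in\Omega$.

\emph{A second automorphism.} We seek $B'\in\W_{j_0+1}$ such that $AB'A$ has
rank $r$, and such that $AB'p$ and $p$ are independent in $V$. Both
conditions are open, and $B$ satisfies the first. So it suffices to satisfy
the second.

By (b), choose $B_2,B_2'\in\W_1$ with $B_2p,B_2'p$ $\oplus$-separated. By (a)
and irreducibility, choose $B_1\in\W_{j_0}$ that keeps this pair
$\oplus$-separated and for which $AB_1$ has rank $r$. (The latter condition
holds for a left factor of $B$.) Then $A$ is injective on the image of $B_1$,
so $AB_1B_2p$ and $AB_1B_2'p$ are independent in $V$. At least one of them is
independent of $p$, as required. Thus $C'=AB'$ restricts to an automorphism
of $W$, and $C'p$ is not proportional to $p$ in $V$.

\emph{Ping-pong.} By \eqref{eq:contract} we can fix $M$ so large that no
vector of $C^M\Omega$ is proportional in $V$ to a vector of $C'C^M\Omega$.
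Put $M_0=C^M$ and $M_1=C'C^M$. Both are injective on $W$, and $Av(1)$ lies in
$\Omega$ and represents a vector of $W$. By induction on $j$, the $2^j$
vectors
\[
M_{i_1}\cdots M_{i_j}A\,v(1),\qquad i_1,\dots,i_j\in\{0,1\},
\]
are pairwise nonproportional in $V$. So there are $2^j$ sum indecomposable
permutations, of length $O(j)$, whose states have distinct images in $V$.

Since $\K^\D$ has finite dimension, finitely many words, say $q$, suffice to
define $\mathcal N$. By Lemma~\ref{lem:transfer} and \eqref{eq:probe}, the
image of $v(\sigma)$ in $V$ is therefore determined by the series $Q$ of $3q$
patterns of length $|\sigma|+O(1)$. Hence the patterns of length $O(j)$ fall
into at least $2^{j/(3q)}$ equipopularity classes. Some single length
accounts for a fraction $1/O(j)$ of these, and \eqref{eq:pad} transfers the
bound to all large $k$.
\end{proof}

Theorems~\ref{thm:invariant}, \ref{thm:upper}, \ref{thm:sqrt}
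and~\ref{thm:exp} together give our main result.

\begin{theorem}\label{thm:main}
Let $\C$ be a proper substitution closed class containing $12$ and $21$.
\begin{itemize}
\item[(1)] Two patterns $\sigma,\tau\in\C_k$ are equipopular if and only if
$Q_\sigma=Q_\tau$.
\item[(2)] There is a $c>0$ such that $e_k(\C)\ge e^{c\sqrt k}$ for all large
$k$.
\item[(3)] If $\C$ contains finitely many simple permutations, and at least
one, then there are $\gamma>1$ and $\delta<1$ such that
$\gamma^k\le e_k(\C)\le\delta^k|\C_k|$ for all large $k$.
\end{itemize}
In particular, among these classes with finitely many simple permutations,
the separable permutations are the only one for which $e_k$ grows
subexponentially.
\end{theorem}

\section{Summary and Discussion}

The hypotheses of Theorem~\ref{thm:main} exclude only the class of all
permutations and classes of monotone permutations, and in these all patterns
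of a given length are equipopular. So there is a gap: an infinite
substitution closed class has either one equipopularity class in each length,
or at least $e^{c\sqrt k}$ of them. The partition count of~\cite{ahp} lies at
the edge of this gap.

Adding a finite nonempty set of simple permutations changes the picture
completely. The patterns used to prove Theorem~\ref{thm:exp}, before the
final appeal to \eqref{eq:pad}, are all separable. As there are only
subexponentially many signatures, some signatures split into exponentially
many equipopularity classes. Corollary~\ref{cor:finite} decides equipopularity
by a polynomial identity, and Proposition~\ref{prop:spectrum} shows that any
more structural description would have to include a description of the
cospectral trees of maximum degree three.

It is natural to conjecture that $e_k(\C)$ grows exponentially for every
proper substitution closed class that contains a simple permutation. We have
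not proved this when there are infinitely many simple permutations, where our
only lower bound is Theorem~\ref{thm:sqrt}. The proof of
Theorem~\ref{thm:exp} uses finiteness for the zero of $\eps$, for the
dimension of the space of states, and for the degree bound in
Lemma~\ref{lem:curve}. We also leave open whether $e_k(\C)^{1/k}$ converges,
even for $\Sigma=\{2413\}$.

\begin{thebibliography}{9}

\bibitem{aa} M.~H. Albert and M.~D. Atkinson.
Simple permutations and pattern restricted permutations.
\emph{Discrete Math.} 300 (2005), 1--15.

\bibitem{ahp} M.~Albert, C.~Homberger and J.~Pantone.
Equipopularity classes in the separable permutations.
\emph{Electron. J. Combin.} 22(2) (2015), \#P2.2.

\bibitem{ajo} M.~Albert, V.~Jel\'{\i}nek and M.~Opler.
Wilf collapse in permutation classes. arXiv:1909.13348.

\bibitem{bassino} F.~Bassino, M.~Bouvel, V.~F\'eray, L.~Gerin, M.~Maazoun and
A.~Pierrot. Universal limits of substitution-closed permutation classes.
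\emph{J. Eur. Math. Soc.} 22 (2020), 3565--3639.

\bibitem{bona} M.~B\'ona.
Surprising symmetries in objects counted by Catalan numbers.
\emph{Electron. J. Combin.} 19(1) (2012), \#P62.

\bibitem{chua} L.~Chua and K.~R. Sankar.
Equipopularity classes of 132-avoiding permutations.
\emph{Electron. J. Combin.} 21(1) (2014), \#P1.59.

\bibitem{godsil} C.~D. Godsil.
\emph{Algebraic Combinatorics}. Chapman and Hall, 1993.

\bibitem{mt} A.~Marcus and G.~Tardos.
Excluded permutation matrices and the Stanley--Wilf conjecture.
\emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{rudolph} K.~Rudolph.
Pattern popularity in 132-avoiding permutations.
\emph{Electron. J. Combin.} 20(1) (2013), \#P8.

\end{thebibliography}

\end{document}
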